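# Lieb-type concavity without the trace, and convexity of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiai proved that $\operatorname{Tr}f(\Phi(A^p)^{1/2}\Psi(B^q)\Phi(A^p)^{1/2})$ is jointly concave when $f(x^{p+q})$ is operator monotone and $p,q\in[0,1]$ or $p,q\in[-1,0]$. We remove the trace: under the same hypotheses, the matrix itself is concave in the Löwner order along every segment, after an analytic unitary change of basis. We also show that on two-dimensional cones its suitably powered eigenvalues are limits of eigenvalues of linear Hermitian pencils, both in Hiai's range and in the Carlen–Frank–Lieb range. This gives versions of Hiai's and Zhang's theorems for higher derivatives, and a nonlinear extension of the Bessis–Moussa–Villani (BMV) theorem.

## 1. Introduction

Let $\mathbb M_n$ be the complex $n\times n$ matrices and $\mathbb P_n$ the positive definite ones. We write $\simeq$ for unitary equivalence. Let $\Phi:\mathbb M_n\to\mathbb M_l$ and $\Psi:\mathbb M_m\to\mathbb M_l$ be strictly positive linear maps, meaning that they preserve positive definiteness. Complete positivity is never assumed.

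For $X=(A,B)$ in the cone $\mathcal C=\mathbb P_n\times\mathbb P_m$ put
$$G(X)=\Phi(A^p)^{1/2}\,\Psi(B^q)\,\Phi(A^p)^{1/2},\qquad F(X)=G(X)^{1/(p+q)}.$$
Then $F$ is homogeneous of degree one, and $f(G)=h(F)$ for $h(x)=f(x^{p+q})$. We assume $p+q\neq0$ and consider two ranges:

- **(I)** $0\le p,q\le1$, or $-1\le p,q\le0$.
- **(II)** $-1\le p\le0$ and $1\le q\le2$. The case with $p,q$ interchanged is equivalent.

### Known results

Extending work of Lieb [Li] and Epstein [Ep], Hiai [Hi, Theorem 2.1] proved that in range (I), $\operatorname{Tr}h(F)$ is concave for every operator monotone $h$.

When $\Phi$ is a congruence and $\Psi=\mathrm{id}$, Huang [Hu] replaced the trace by any monotone concave symmetric function of the eigenvalues, for $p,q\ge0$ and $p+q\le1$. For the same maps, Zhang [Zha] proved the Carlen–Frank–Lieb conjecture: in range (II), $\operatorname{Tr}G^r$ is convex for $r\ge1/(p+q)$.

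The strongest result I know is due to Zhou [Zho, Theorem 18] and covers positive maps. For each convex combination $X=\sum a_iX_i$ there are unitaries $U_i$, depending on the combination, with
$$F(X)\ge\sum a_iU_iF(X_i)U_i^*\ \text{ in (I)},\qquad F(X)\le\sum a_iU_iF(X_i)U_i^*\ \text{ in (II)}.\tag{1}$$
Consequently $\operatorname{Tr}h(F)$ is concave in (I) for nondecreasing concave $h$, and convex in (II) for nondecreasing convex $h$.

These are second-order statements. Epstein's method also controls higher derivatives of the trace when $h$ is operator monotone (compare [AD]). For general $h$, the higher-order results I know concern linear pencils: Stahl's BMV theorem [St] and Heinävaara's generalization [He].

### New results

**Theorem 1 (Hiai's theorem without the trace).** Assume (I) and let $X_0,X_1\in\mathcal C$. There is a finite measure $\mu$ on $[0,1]$, with positive semidefinite $l\times l$ values, such that
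$$F(sX_0+tX_1)\ \simeq\ M(s,t):=\int_{[0,1]}\frac{st}{\tau s+(1-\tau)t}\,d\mu(\tau)\qquad(s,t>0).\tag{2}$$
Moreover, there is a real-analytic family of unitaries $U(t)$, $0<t<1$, such that
$$t\longmapsto U(t)\,f\big(G((1-t)X_0+tX_1)\big)\,U(t)^*$$
is concave in the Löwner order, simultaneously for all $f$ with $f(x^{p+q})$ operator monotone.

Every closed segment in $\mathcal C$ lies in an open one. Theorem 1 therefore implies Hiai's theorem and, by induction on the number of points, the first inequality in (1). In contrast to (1), one family of unitaries serves all convex combinations on the segment. Segments cannot be replaced by squares (Proposition 9).

**Theorem 2 (linearization).** Assume (I) or (II) and let $X_0,X_1\in\mathcal C$. There are Hermitian matrices $C_N,D_N$, of sizes depending on $N$, such that $L_N=sC_N+tD_N$ has the following property for every $s,t>0$ as $N\to\infty$.

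(a) In range (I), $C_N,D_N>0$. The $l$ smallest eigenvalues of $L_N$ converge to those of $F(sX_0+tX_1)$, and the $(l+1)$-st smallest tends to $+\infty$.

(b) In range (II), $L_N$ eventually has exactly $l$ positive eigenvalues, and they converge to those of $F(sX_0+tX_1)$.

**Theorem 3 (higher orders).** Let $k\ge1$, $h\in C^k(0,\infty)$ and $X\in\mathcal C$. Let $Y=(H,K)$ be a pair of Hermitian matrices, with $H,K\ge0$ if $k$ is odd. Put $T(t)=\operatorname{Tr}h(F(X+tY))$.

(a) In range (I), if $(-1)^{j-1}h^{(j)}\ge0$ for $1\le j\le k$, then $(-1)^{k-1}T^{(k)}(0)\ge0$.

(b) In range (II), let $k$ be even. If $h^{(k-1)},h^{(k)}\ge0$ and $h^{(j)}(0+)=0$ for $1\le j\le k-2$, then $T^{(k)}(0)\ge0$. In particular,
$$\frac{d^k}{dt^k}\operatorname{Tr}G(X+tY)^r\Big|_{t=0}\ge0\qquad\text{for } r\ge\frac{k-1}{p+q}.\tag{3}$$

The case $k=2$ consists of the trace consequences of (1), and includes the theorems of Hiai and Zhang. The new content is $k\ge3$. For linear $F$ the theorem reduces to Heinävaara's result, which we use in the proof.

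**Corollary 4 (nonlinear BMV theorem).** Assume (I), and let $X\in\mathcal C$ and $Y=(H,K)$ with $H,K\ge0$. If $g$ is completely monotone, so is $t\mapsto\operatorname{Tr}g(F(X+tY))$ on $(0,\infty)$. In particular, for $r>0$ and Hermitian $L$, the following functions are completely monotone:
$$\operatorname{Tr}e^{-F(X+tY)},\qquad \operatorname{Tr}F(X+tY)^{-r},\qquad \operatorname{Tr}\exp\big(L-r\log(A+tH)\big).$$

The method also improves Hiai's theorem on operator means, and allows any number of matrix variables. Recall that a Kubo–Ando mean has the form
$$P\,\sigma\,Q=P^{1/2}\varphi(P^{-1/2}QP^{-1/2})P^{1/2},$$
where $\varphi>0$ is operator monotone and $\varphi(1)=1$. The choice $\varphi(x)=x^b$ gives the geometric mean $\#_b$. Call a multilinear map strictly positive if it sends tuples of positive definite matrices to positive definite matrices.

**Theorem 5.** Theorems 1, 2(a) and 3(a) also hold for the following functions $F$, with $h(F)$ in place of $f(G)$.

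(i) $F=(\Phi(A^p)\,\sigma\,\Psi(B^q))^{1/\gamma}$, where $(p,q)$ is in (I), $|p|\le|q|$, and
$$\gamma=(1-b)p+bq$$
for any $b\in(0,1]$ such that $\varphi^{1/b}$ is operator monotone. This $F$ need not be homogeneous, so (2) and Theorem 2(a) are asserted for $s+t=1$.

(ii) $F=(P^{1/2}QP^{1/2})^{1/(p+q)}$, where $P=\Phi(A_1^{p_1},\dots,A_a^{p_a})$ and $Q=\Psi(B_1^{q_1},\dots,B_d^{q_d})$, with $\Phi,\Psi$ strictly positive and multilinear. Here $p_i,q_j\ge0$, $p=\sum p_i\le1$, $q=\sum q_j\le1$ and $p+q>0$.

In (i), the condition $|p|\le|q|$ can always be arranged by transposing $\sigma$. Taking $b=1$ and applying a symmetric norm or anti-norm recovers [Hi, Theorem 3.1]. If $b<1$ and $p\ne q$, the exponent improves as well.

## 2. Results used

Write $\mathbb C^+$ for the open upper half-plane, $\Omega=\mathbb C\setminus(-\infty,0]$, $\operatorname{Re}Z=(Z+Z^*)/2$ and $\operatorname{Im}Z=(Z-Z^*)/2i$.

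**Löwner and Kubo–Ando** (see [KA]). A holomorphic function on $\Omega$ that is nonnegative on $(0,\infty)$ and has nonnegative imaginary part on $\mathbb C^+$ equals
$$\int_{[0,1]}\frac{z}{\tau+(1-\tau)z}\,d\mu(\tau)\tag{4}$$
for a unique finite positive measure $\mu$. By polarization, the same holds for matrix functions, with $\mu$ positive semidefinite. Every operator mean is an average $\int((1-\tau)P^{-1}+\tau Q^{-1})^{-1}d\nu(\tau)$ with $\nu$ a probability measure on $[0,1]$. Operator monotone functions on $(0,\infty)$ are operator concave.

**Rellich** [Ka, Chapter II, §6]. A real-analytic Hermitian matrix function on an interval has real-analytic eigenvalues and a real-analytic orthonormal eigenbasis.

**Matrix Fejér–Riesz theorem** [Ro]. A matrix trigonometric polynomial that is positive definite on the unit circle equals $E^*E$ there, for a matrix polynomial $E$ invertible on the closed disc.

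**Helton–Vinnikov theorem** [HV], in the form of [LPR]. Let $\chi(s,t,\lambda)$ be a real homogeneous polynomial with $\chi(0,0,1)=1$. Suppose that it has only real roots in $\lambda$ for all real $s,t$. Then $\chi=\det(\lambda I-sC-tD)$ for some real symmetric $C,D$.

**Heinävaara's theorem** [He, Corollary 1.2]. Let $\phi:\mathbb R\to\mathbb R$ be smooth with $\phi^{(k)}\ge0$. Let $C,D$ be Hermitian, with $D\ge0$ if $k$ is odd. Then $t\mapsto\operatorname{Tr}\phi(C+tD)$ has nonnegative $k$-th derivative.

## 3. A lifting lemma

Epstein's method locates the spectrum of a holomorphic matrix function and then takes the trace. The next lemma lets us keep the whole characteristic polynomial. The idea of using holomorphic similarities comes from spectral Nevanlinna–Pick theory [BFT].

**Lemma 6.** Let $Z:\mathbb C^+\to\mathbb M_l$ be holomorphic, with all eigenvalues in the closed upper half-plane. There is a holomorphic $M:\mathbb C^+\to\mathbb M_l$ with $\operatorname{Im}M\ge0$ such that $M(z)$ and $Z(z)$ have the same characteristic polynomial for all $z$.

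*Proof.* Map $\mathbb C^+$ conformally onto the unit disc and multiply $Z$ by $-i$. The eigenvalues of $Z$ now have nonnegative real part, and we seek $M$ with $\operatorname{Re}M\ge0$.

For $0<r<1$ let $Z_r(\zeta)=Z(r\zeta)+(1-r)I$. On the unit circle,
$$W=\int_0^\infty e^{-uZ_r^*}e^{-uZ_r}\,du>0$$
is the unique solution of the linear equation $WZ_r+Z_r^*W=I$. It is therefore continuous in $\zeta$. Approximate it uniformly by a Hermitian trigonometric polynomial $W_1$, so closely that $W_1>0$ and $W_1Z_r+Z_r^*W_1>0$ on the circle.

Factor $W_1=E^*E$ by the Fejér–Riesz theorem and put $M_r=EZ_rE^{-1}$. This function is holomorphic near the closed disc. On the circle,
$$2\operatorname{Re}M_r=(E^*)^{-1}(W_1Z_r+Z_r^*W_1)E^{-1}>0 .$$
By harmonicity, $\operatorname{Re}M_r>0$ in the disc. Hence, in the Hilbert–Schmidt norm,
$$\|\operatorname{Re}M_r\|_2\le\operatorname{Re}\operatorname{Tr}Z_r,\qquad
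\|\operatorname{Im}M_r\|_2^2=\|\operatorname{Re}M_r\|_2^2-\operatorname{Re}\operatorname{Tr}Z_r^2 .$$
Thus the $M_r$ are locally bounded, uniformly in $r$. By Montel's theorem they converge along some sequence $r\to1$, and the limit has the required properties. ∎

## 4. Range (I): proofs of Theorems 1 and 2(a)

Let $\Sigma(\alpha)=\{\rho e^{i\phi}:\rho>0,\ 0\le\phi\le\alpha\}$. For $0\le p\le1$, let $\mathcal S_p$ consist of the holomorphic matrix functions $P$ on $\Omega$ that are positive definite on $(0,\infty)$ and satisfy
$$v^*P(z)v\in\Sigma(p\arg z)\qquad(z\in\mathbb C^+,\ v\ne0).$$
Such a function satisfies $P(\bar z)=P(z)^*$ and is invertible throughout $\Omega$. Comparing arguments shows that
$$P\in\mathcal S_p\iff P\in\mathcal S_1\ \text{ and }\ z^{1-p}P\in\mathcal S_1.\tag{5}$$
Also, by (4), a holomorphic function on $\Omega$ that is positive definite on $(0,\infty)$ belongs to $\mathcal S_1$ as soon as $\operatorname{Im}P\ge0$ on $\mathbb C^+$.

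Below, means and matrix powers are formed on $(0,\infty)$, and membership in $\mathcal S_p$ refers to the analytic continuation.

**Lemma 7.**

(a) If $P\in\mathcal S_p$, then $z^pP^{-1}\in\mathcal S_p$.

(b) Let $\Gamma$ be strictly positive and multilinear, $P_j\in\mathcal S_{p_j}$, and $p=\sum p_j\le1$. Then $\Gamma(P_1,\dots,P_a)\in\mathcal S_p$. In particular, $P\mapsto\Phi(P)$ and $P\mapsto\Phi(P^{-1})^{-1}$ preserve $\mathcal S_p$.

(c) If $P,Q\in\mathcal S_p$, then $P\,\sigma\,Q\in\mathcal S_p$ for every operator mean $\sigma$.

(d) If $P\in\mathcal S_p$ and $Q\in\mathcal S_q$, then $P\,\#_b\,Q\in\mathcal S_{(1-b)p+bq}$. In particular, $(A_0+zA_1)^p\in\mathcal S_p$ for $A_0,A_1>0$.

*Proof.* (a) With $w=P^{-1}v$ we have $v^*P^{-1}v=\overline{w^*Pw}$.

(b) Let $\theta=\arg z\in(0,\pi)$. The sector condition means that
$$P_j(z)=H_j+e^{ip_j\theta}K_j,\qquad H_j,K_j\ge0,\quad H_j+K_j>0,$$
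where we take $K_j=0$ if $p_j=0$. Expanding $\Gamma$ gives a sum of positive semidefinite matrices multiplied by phases with arguments in $[0,p\theta]$. These matrices sum to $\Gamma(H_1+K_1,\dots,H_a+K_a)>0$. Since $p\theta<\pi$, the first assertion follows. For the last map, use (a) and
$$\Phi(P^{-1})^{-1}=z^p\,\Phi(z^pP^{-1})^{-1}.$$

(c) The class $\mathcal S_p$ is closed under convex combinations. Two applications of (a) give $((1-\tau)P^{-1}+\tau Q^{-1})^{-1}\in\mathcal S_p$. This function is jointly continuous in $(\tau,z)$, so we may integrate in $\tau$.

(d) By (c) and (5), both $P\#_bQ$ and
$$(z^{1-p}P)\,\#_b\,(z^{1-q}Q)=z^{1-(1-b)p-bq}\,(P\#_bQ)$$
belong to $\mathcal S_1$. Apply (5) again. Finally, $(A_0+zA_1)^p=I\,\#_p\,(A_0+zA_1)$ and $I\in\mathcal S_0$. ∎

**Proposition 8.** Let $P\in\mathcal S_p$ and $Q\in\mathcal S_q$ have the same size, and let $\gamma=p+q>0$. There is $M\in\mathcal S_1$ such that
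$$M(t)\simeq\big(P(t)^{1/2}Q(t)P(t)^{1/2}\big)^{1/\gamma}\qquad(t>0).$$

*Proof.* We begin with the spectral estimate of Epstein and Hiai. Let $z\in\mathbb C^+$ and $\theta=\arg z$. If $P(z)Q(z)v=\kappa v$ with $v\ne0$, then
$$\kappa=\frac{v^*Q(z)v}{v^*P(z)^{-1}v}\in\Sigma(\gamma\theta).$$
So the eigenvalues of $z^{-\gamma/2}P(z)Q(z)$ are nonzero, with arguments of modulus at most $\gamma\theta/2<\pi$. For $z>0$ they are positive. Using principal powers,
$$Z(z)=z^{1/2}\big(z^{-\gamma/2}P(z)Q(z)\big)^{1/\gamma}$$
is therefore holomorphic near $\mathbb C^+\cup(0,\infty)$. For $z\in\mathbb C^+$ its spectrum lies in $\Sigma(\theta)$.

Let $M$ be given by Lemma 6. As $z$ tends to a point of $(0,\infty)$,
$$0\le\operatorname{Im}M(z)\le\big(\operatorname{Im}\operatorname{Tr}Z(z)\big)I\longrightarrow0 .$$
The Schwarz reflection principle requires only this vanishing of the imaginary part. Applied to each $v^*Mv$, it extends $M$ holomorphically to $\Omega$, with Hermitian values on $(0,\infty)$.

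By continuity, $M(t)$ has the characteristic polynomial of $Z(t)=(P(t)Q(t))^{1/\gamma}$. This gives the unitary equivalence. In particular $M(t)>0$, so $M\in\mathcal S_1$. ∎

**Proof of Theorem 1.** Write $X_i=(A_i,B_i)$. If $p,q\ge0$, take
$$P=\Phi((A_0+zA_1)^p),\qquad Q=\Psi((B_0+zB_1)^q).$$
If $p,q\le0$, take the inverses of these two expressions. In both cases Lemma 7 gives $P\in\mathcal S_{|p|}$ and $Q\in\mathcal S_{|q|}$. Proposition 8 then yields
$$F(X_0+tX_1)\simeq M(t)\quad(t>0),\qquad M\in\mathcal S_1.\tag{6}$$
Homogeneity and (4) give (2), with $M(s,t)=sM(t/s)$.

The kernel in (2) is a weighted harmonic mean of $s$ and $t$, so it is concave. Hence $M(1-t,t)$ is concave in the Löwner order. So is $h(M(1-t,t))$ for operator monotone $h$, because $h$ is also operator concave.

Diagonalize $M(1-t,t)$ and $F((1-t)X_0+tX_1)$ analytically by Rellich's theorem. At each $t$ the two lists of eigenvalues agree up to a permutation. One permutation works for uncountably many $t$, and hence for all $t$ by analyticity. Let $U(t)$ map the eigenbasis of $F$ to the corresponding eigenbasis of $M$. Then $Uh(F)U^*=h(M)$ for every $h$. ∎

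**Proof of Theorem 2(a).** By Lemma 7(a), $zM(z)^{-1}\in\mathcal S_1$. So (4) gives a positive semidefinite measure $\nu$ with
$$M(s,t)^{-1}=\int_{[0,1]}\frac{d\nu(\tau)}{\tau s+(1-\tau)t},\qquad \nu([0,1])>0.$$
For $N\ge2$, partition $[0,1]$ into intervals $I_1,\dots,I_N$ of length $1/N$, with midpoints $\tau_j$. Let $V$ be the $Nl\times l$ block column with entries $\nu(I_j)^{1/2}$, and put
$$\Delta(s,t)=\bigoplus_{j=1}^N\big(\tau_js+(1-\tau_j)t\big)I_l .$$
Then $V^*V=\nu([0,1])$ and $V^*\Delta^{-1}V\to M(s,t)^{-1}$.

Let $V'$ be an isometry onto the orthogonal complement of the range of $V$. The square matrix $W=[\,V,\ N^{-1}V'\,]$ is invertible. Define
$$L_N=W^{-1}\Delta(s,t)(W^*)^{-1}=sC_N+tD_N .$$
Then $C_N,D_N>0$ and $L_N^{-1}=W^*\Delta^{-1}W$. Since $\|V\|$ does not depend on $N$ and $\|\Delta^{-1}\|\le1/\min(s,t)$,
$$\big\|L_N^{-1}-\big(M(s,t)^{-1}\oplus0\big)\big\|\longrightarrow0 .$$
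Weyl's eigenvalue perturbation inequality finishes the proof. ∎

## 5. Range (II): proof of Theorem 2(b)

We construct hyperbolic polynomials whose positive roots approximate the eigenvalues of $F$. The use of the Helton–Vinnikov theorem to transfer matrix inequalities to hyperbolic polynomials appears in Gurvits [Gu].

**Step 1: rational approximation.** For $0\le\alpha\le1$, the function $x^{-\alpha}$ is a locally uniform limit on $(0,\infty)$ of finite sums $\sum c_j/(x+\tau_j)$ with $c_j,\tau_j>0$. For $0<\alpha<1$, discretize
$$x^{-\alpha}=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{\tau^{-\alpha}}{x+\tau}\,d\tau .$$
For $\alpha=0$ and $\alpha=1$, use $N/(x+N)$ and $1/(x+1/N)$. We can therefore choose such sums, depending on $N$, with
$$\sum_j\frac{c_j}{x+\tau_j}\to x^p,\qquad \sum_j\frac{d_j}{x+\rho_j}\to x^{q-2}.$$

**Step 2: the polynomial.** For arbitrary real $s,t$ let $A=sA_0+tA_1$ and $B=sB_0+tB_1$. These matrices are Hermitian but need not be positive. Define
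$$R(\lambda)=\sum_jc_j\,\Phi\big((A+\tau_j\lambda)^{-1}\big),\qquad
S(\lambda)=\sum_jd_j\,\Psi\big(B^2(B+\rho_j\lambda)^{-1}\big),$$
$$\delta=\prod_j\det(\lambda+A/\tau_j)\prod_j\det(\lambda+B/\rho_j),\qquad
\chi_N(s,t,\lambda)=\delta^{\,l}\det(I-RS).$$

The entries of $\delta RS$ are polynomials in $(s,t,\lambda)$, and $RS$ is homogeneous of degree zero. Hence $\chi_N$ is a homogeneous polynomial. It is real, because $R,S$ are Hermitian at real points and $\det(I-RS)=\det(I-SR)$. Since $S=0$ when $s=t=0$, we have $\chi_N(0,0,1)=1$.

Let $s,t$ be real and $\operatorname{Im}\lambda>0$. Then $\delta\ne0$, and strict positivity of the maps gives $\operatorname{Im}R<0$ and $\operatorname{Im}S\le0$. Thus $R$ is invertible and $\operatorname{Im}(R^{-1}-S)>0$. So $I-RS=R(R^{-1}-S)$ is invertible.

It follows that $\chi_N$ has only real roots in $\lambda$. The Helton–Vinnikov theorem gives real symmetric $C_N,D_N$ with
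$$\chi_N(s,t,\lambda)=\det(\lambda I-sC_N-tD_N).$$

**Step 3: the positive roots.** Now fix $s,t>0$, so that $A,B>0$. For $\lambda>0$ we have $\delta>0$ and $R>0$. The positive roots of $\chi_N$ are therefore, with multiplicity, the zeros of $\det J_N$, where $J_N=R^{-1}-S$.

Since $R'<0$ and $S'<0$, we have $J_N'>0$. Each analytic eigenvalue branch of $J_N$ thus has strictly positive derivative, and so has at most one zero, which is simple. Also $J_N(\lambda)>0$ for large $\lambda$. Hence $\chi_N$ has at most $l$ positive roots, and for $\lambda>0$,
$$\#\{\text{roots of }\chi_N\text{ in }(\lambda,\infty)\}=\#\{\text{negative eigenvalues of }J_N(\lambda)\}.\tag{7}$$

Put $P=\Phi(A^p)$ and $Q=\Psi(B^q)$. By Step 1, $R\to\lambda^{-1-p}P$ and $S\to\lambda^{1-q}Q$. Therefore
$$J_N(\lambda)\longrightarrow\lambda^{1-q}\,P^{-1/2}\big(\lambda^{p+q}I-G(A,B)\big)P^{-1/2}.$$
If $\lambda>0$ is not an eigenvalue of $F(A,B)$, this limit is invertible. For large $N$, the number in (7) then equals the number of eigenvalues of $F(A,B)$ exceeding $\lambda$. Taking $\lambda$ just below and just above each eigenvalue proves the theorem. ∎

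## 6. Higher derivatives

**Proof of Theorem 3.** By Rellich's theorem, $T$ is $C^k$ near $0$.

Call a function *$k$-convex* if all its divided differences of order $k$ are nonnegative. For $C^k$ functions this means that the $k$-th derivative is nonnegative. The property is preserved by pointwise limits, by integration against positive measures, and by adding constants. For $k\ge2$, mollification extends Heinävaara's theorem, with $k$-convexity as its conclusion, to
$$\phi(x)=(x-c)_+^{k-1}\qquad\text{and}\qquad\phi(x)=(-1)^k(c-x)_+^{k-1}.$$

Fix $\varepsilon>0$ with $X\pm\varepsilon Y\in\mathcal C$. We prove the required $k$-convexity on $|t|<\varepsilon$.

- If $k$ is even, take $X_0=X-\varepsilon Y$ and $X_1=X+\varepsilon Y$.
- If $k$ is odd, we may assume $Y\in\mathcal C$, by approximating $Y$ and taking a pointwise limit. Take $X_0=X-\varepsilon Y$ and $X_1=Y$.

In both cases, $X+tY$ is a positive combination of $X_0,X_1$ with coefficients affine in $t$. Theorem 2 gives affine Hermitian pencils $L_N(t)$. In the odd case, which occurs only in range (I), their slope is $D_N>0$.

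(a) For $k=1$, use that $M(s,t)$ in (2) is nondecreasing in $t$. Let $k\ge2$. By Theorem 2(a), for every $c>0$,
$$(-1)^k\operatorname{Tr}\big(c-F(X+tY)\big)_+^{k-1}=\lim_{N\to\infty}(-1)^k\operatorname{Tr}\big(c-L_N(t)\big)_+^{k-1}.\tag{8}$$
Indeed, for fixed $t$ all the extra eigenvalues eventually exceed $c$. So the left side of (8) is $k$-convex.

For $1\le j\le k-1$, the function $(-1)^{j-1}h^{(j)}$ is nonnegative and nonincreasing. Hence $\beta=h'(\infty)\ge0$ exists, and $h^{(j)}(\infty)=0$ for $2\le j\le k-1$. Put $\omega=(-1)^{k-1}h^{(k)}\ge0$. Repeated integration and Tonelli's theorem give
$$h'(x)=\beta+\int_x^\infty\frac{(c-x)^{k-2}}{(k-2)!}\,\omega(c)\,dc,$$
and therefore
$$h(x)=h(1)+\beta(x-1)+\int_0^\infty\frac{(c-1)_+^{k-1}-(c-x)_+^{k-1}}{(k-1)!}\,\omega(c)\,dc .$$
The linear term is a limit of functions of the same kind as the integrand:
$$x=\lim_{c\to\infty}\frac{c^{k-1}-(c-x)_+^{k-1}}{(k-1)c^{k-2}} .$$
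By (8), $(-1)^{k-1}T$ is $k$-convex.

(b) By Theorem 2(b), for every $c\ge0$,
$$\operatorname{Tr}\big(F(X+tY)-c\big)_+^{k-1}=\lim_{N\to\infty}\operatorname{Tr}\big(L_N(t)-c\big)_+^{k-1},$$
so this function is $k$-convex. The hypotheses imply that $\beta=h^{(k-1)}(0+)\ge0$ and $h(0+)$ are finite. Taylor's formula gives
$$h(x)=h(0+)+\frac{\beta\,x^{k-1}}{(k-1)!}+\int_0^\infty\frac{(x-c)_+^{k-1}}{(k-1)!}\,h^{(k)}(c)\,dc .$$
Hence $T$ is $k$-convex. For (3), take $h(x)=x^{r(p+q)}$. ∎

**Proof of Corollary 4.** Apply Theorem 3(a) to $h=-g$, for every $k$ and at every base point $X+tY$. This proves the general statement and the first two examples.

For the third, take $q=0$, $\Psi=\mathrm{id}$ and $\Phi(Z)=e^{-pL/(2r)}Ze^{-pL/(2r)}$. By the Lie–Trotter formula,
$$F(X+tY)^{-r}\to\exp\big(L-r\log(A+tH)\big)\qquad(p\downarrow0).$$
Complete monotonicity is preserved by finite pointwise limits. ∎

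## 7. Proof of Theorem 5

The proofs of Theorems 1, 2(a) and 3(a) use only that $F$ is real-analytic and homogeneous of degree one on an open convex cone, and that (6) holds for all $X_0,X_1$ in the cone. In case (ii), (6) follows at once from Lemma 7(b),(d) and Proposition 8.

In case (i), let $\sigma_1$ be the mean with representing function $\varphi^{1/b}$. Then $P\,\sigma\,Q=P\,\#_b\,(P\,\sigma_1\,Q)$. Define the homogeneous function
$$\widetilde F(A,B,c)=c\,F(A/c,B/c)\qquad\text{on }\mathcal C\times(0,\infty).$$
With $P=\Phi(A^p)$ and $Q=\Psi(B^q)$, the choice $\gamma=(1-b)p+bq$ gives
$$\widetilde F^{\,\gamma}=P\,\#_b\,\big((c^{\,q-p}P)\,\sigma_1\,Q\big).\tag{9}$$
Substitute $A=A_0+zA_1$, $B=B_0+zB_1$ and $c=c_0+zc_1$, with all coefficients positive definite.

If $0\le p\le q$, Lemma 7 gives in turn
$$c^{\,q-p}P\in\mathcal S_q,\qquad (c^{\,q-p}P)\,\sigma_1\,Q\in\mathcal S_q,\qquad \widetilde F^{\,\gamma}\in\mathcal S_\gamma .$$
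If $q\le p\le0$, invert (9) to obtain
$$\widetilde F^{\,|\gamma|}=P^{-1}\,\#_b\,\big((c^{\,|q|-|p|}P^{-1})\,\sigma_1^*\,Q^{-1}\big),$$
where $V\sigma_1^*W=(V^{-1}\sigma_1W^{-1})^{-1}$ is the adjoint mean. The same argument gives $\widetilde F^{\,|\gamma|}\in\mathcal S_{|\gamma|}$.

Proposition 8, with second factor $I\in\mathcal S_0$, now gives (6) for $\widetilde F$. The three theorems therefore hold for $\widetilde F$. Restrict them to $c=1$. ∎

## 8. Sharpness

Take $n=m=l=1$, $\Phi=\Psi=\mathrm{id}$, $X=(x,x)$ and $Y=(1,1)$. Then $T(t)=h(x+t)$. This example shows the following.

- The hypothesis on $h$ in Theorem 3(a) is necessary and sufficient for the conclusion to hold, for all maps, at all orders $1,\dots,k$.
- The threshold in (3) cannot be lowered, since (3) fails when $k-2<r(p+q)<k-1$.
- For $\sigma=\#_b$, the exponent in Theorem 5(i) is optimal, since $(x^p\#_bx^q)^{1/\gamma'}=x^{\gamma/\gamma'}$ is not concave when $\gamma/\gamma'>1$.

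Finally, the unitaries in Theorem 1 cannot be dropped. They cannot even be chosen consistently on a two-dimensional convex set.

**Proposition 9.** Let $0<p,q\le1$ and $\Phi=\Psi=\mathrm{id}$ on $\mathbb M_2$. Put
$$A_x=\begin{pmatrix}1+x&0\\0&1-x\end{pmatrix},\qquad B_y=\begin{pmatrix}1&y\\y&1\end{pmatrix}.$$
There is no Löwner-concave function $M$ on $(-1,1)^2$ with $M(x,y)\simeq F(A_x,B_y)$ everywhere.

*Proof.* Suppose that $M$ exists. It is bounded, so along some sequence $r\uparrow1$ the limits $M_w=\lim M(rw)$ exist for all nine points $w\in\{-1,0,1\}^2$. These limits inherit the midpoint inequalities. They are unitarily equivalent to the corresponding values of $F$, which extends continuously to semidefinite arguments.

At each of the eight boundary points, $F$ has rank exactly one. If $w$ is the midpoint of an edge with corners $w',w''$, then $2M_w\ge M_{w'}+M_{w''}$, so these three matrices have the same range. Going around the square, all eight have the same range. Let $E$ be the projection onto it.

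Then $M_{(\pm1,0)}=2^{p/(p+q)}E$ and $M_{(0,0)}=I$. Concavity gives $I\ge2^{p/(p+q)}E$, which is false. ∎
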